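\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ppt}{\rho_{\mathrm{PT}}}
\newcommand{\pn}{\rho_{\mathrm{EMD}}}
\newcommand{\pc}{\rho_{\mathrm{r}}}

\title{A short proof of fast property testing for permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A property tester reads a few entries of a large object and decides whether the object has a given property or is $\epsilon$-far from it. Fox and Wei proved that, in the planar tau distance, every hereditary property of sufficiently long permutations has a two-sided tester making $20000/\epsilon^2$ queries. They also proved a bound of order $\epsilon^{-1}\log^2(2/\epsilon)$, with a constant that depends on a forbidden subpermutation.

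We prove both theorems by one short argument, which adds up the distances from each sample point to the nearest earlier one. The argument also saves a logarithmic factor in the second bound and applies to shorter permutations.
\end{abstract}

\section{Introduction}

When an input is too large to read, one may still hope to learn about it from a few random entries. Property testing, which goes back to Rubinfeld and Sudan \cite{RS} and to Goldreich, Goldwasser, and Ron \cite{GGR}, makes this hope precise. A \emph{two-sided tester} is a randomized algorithm that accepts each input having a given property, and rejects each input $\epsilon$-far from it, with error probability at most $1/3$. It is \emph{one-sided} if it never errs in the first case. Its \emph{query complexity} is the number of entries it reads.

General testability theorems tend to rest on regularity or compactness, and so give very large bounds or none. This was at first true for permutations as well. Hoppen, Kohayakawa, Moreira, and Sampaio \cite{HKMS} showed by compactness that hereditary properties are testable in the rectangular distance. Klimo\v{s}ov\'a and Kr\'al' \cite{KK} proved testability in Kendall's tau distance, with an Ackermann-type bound. Fox and Wei \cite{FW} then found that for two-sided testing in the planar tau distance, and hence in the rectangular distance, a single polynomial bound serves all hereditary properties. Later, Garbe, Hladk\'y, Kun, and Pek\'arkov\'a \cite{GHKP} gave a simple proof of the removal lemma for one forbidden subpermutation, but without quantitative bounds. Recent accounts of the area appear in \cite{GS,LSW}. We know of no earlier simplification of the Fox--Wei proof, and our purpose is to give one.

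We identify a permutation $\pi$ of $[n]=\{1,\dots,n\}$ with the point set
\[ X=\{(i/n,\pi(i)/n): i\in[n]\}\subset(0,1]^2. \]
A finite set of points with distinct $x$-coordinates and distinct $y$-coordinates has a \emph{pattern}, the permutation that lists the ranks of their heights from left to right. The patterns of subsets of $X$ are the \emph{subpermutations} of $\pi$, and $\pi$ \emph{avoids} all other permutations. A family $\PP$ of permutations is a \emph{hereditary property} if it contains all subpermutations of its members. We assume that $\PP$ contains the permutation of length one, since otherwise a tester can reject every input. Throughout, $0<\epsilon\le1$ and logarithms are to base $2$.

\begin{dfn}[Planar tau distance]
For permutations $\pi,\tau$ of length $n$, let $\ppt(\pi,\tau)$ be the least number of swaps of adjacent rows or adjacent columns that turn the matrix of $\pi$ into that of $\tau$, divided by $\binom n2$. We call $\pi$ \emph{$\epsilon$-far} from $\PP$ if $\ppt(\pi,\tau)\ge\epsilon$ for all $\tau\in\PP$ of length $n$.
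\end{dfn}

\begin{dfn}[Blow-ups]
Replace each point of a permutation $\alpha$ by a nonempty \emph{block} of points, so that points in different blocks compare, in both coordinates, as the points they replace do. The resulting pattern is a \emph{blow-up} of $\alpha$. The pattern inside each block is unrestricted. In a \emph{$k$-blow-up}, all blocks have size $k$.
\end{dfn}

\begin{dfn}[Good permutations]
Call $\alpha$ \emph{good} if $\PP$ contains a $k$-blow-up of $\alpha$ for every $k\ge1$. If $\alpha$ is not good, let $k^*(\alpha)$ be the least $k$ for which this fails. Let $k^*(M)$ be the largest value of $k^*(\alpha)$ among the permutations $\alpha$ of length $M$ that are not good, or $1$ if there are none.\footnote{In this last case Fox and Wei put $k^*(M)=\infty$, and their statements are then vacuous.} Finally, put
\[ n_0(M,\epsilon)=50M^4k^*(M)/\epsilon^2. \]
\end{dfn}

Good permutations belong to $\PP$, as the case $k=1$ shows. Deleting points from a blow-up gives three further facts.
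\begin{itemize}
\item[(G1)] Every subpermutation of a good permutation is good.
\item[(G2)] A good permutation has a blow-up in $\PP$ with any prescribed positive block sizes.
\item[(G3)] A permutation of length $M$ that has a $k^*(M)$-blow-up in $\PP$ is good.
\end{itemize}

The first bound is stated in terms of the \emph{F\"uredi--Hajnal constant} $c(\sigma)$ of a permutation $\sigma$. This is the least $c$ such that, for every $t$, every set of more than $ct$ points of $[t]^2$ has a subset with pattern $\sigma$. Marcus and Tardos \cite{MT} proved that it is finite. (It agrees with the usual definition as a limit, by superadditivity.) If $\sigma\notin\PP$, then $\sigma$ has length at least two, and the case $t=1$ gives $c(\sigma)\ge1$.

\begin{thm}\label{linear}
Let $\PP$ be a hereditary property, let $\sigma\notin\PP$, and let $M\ge 500\,c(\sigma)\,\epsilon^{-1}\log(2/\epsilon)$ be an integer. On permutations of length at least $n_0(M,\epsilon)$, the property $\PP$ has a two-sided tester in the planar tau distance with query complexity $M$ and error probability at most $\epsilon/3$.
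\end{thm}

The tester is that of Fox and Wei: sample $M$ points, and accept if their pattern is good. It also attains the following universal bound, whose proof uses no outside result.

\begin{thm}\label{universal}
The conclusion of Theorem \ref{linear} holds for every hereditary property $\PP$ and every integer $M\ge10000/\epsilon^2$.
\end{thm}

These statements contain the two main theorems of \cite{FW}, Theorems 1.7 and 1.8 there. Those theorems have $M=2\cdot10^6c(\sigma)\epsilon^{-1}\log^2(2/\epsilon)$ and $M=20000/\epsilon^2$, respectively, and require length at least $32M^5k^*(M)/\epsilon^3$, which exceeds $n_0(M,\epsilon)$. Their one-sided result, Theorem 1.9, is likewise contained in the next statement.

\begin{thm}\label{onesided}
Let $\PP$ and $M$ satisfy the hypotheses of Theorem \ref{linear} or Theorem \ref{universal} with $\epsilon/2$ in place of $\epsilon$, and let $M'\ge n_0(M,\epsilon/2)$ be an integer. On permutations of length at least $M'$, the property $\PP$ has a one-sided tester in the planar tau distance with query complexity $M'$ and error probability at most $\epsilon/3$.
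\end{thm}

The main task is to show that a permutation far from $\PP$ is rejected. Fox and Wei treat the two bounds separately. They build three adaptive partitions of the square governed by density thresholds, and estimate how many points lie in dense squares that the sample misses. They then show that the input is near one particular blow-up of sample points, and that all blocks of this blow-up are small. We replace these steps by two observations.
\begin{itemize}
\item If $\pi$ is $\epsilon$-far from $\PP$ and the points sampled so far have a good pattern, then the next sample point is at expected distance at least $\epsilon/16$ from them.
\item The points of a long sequence in the unit square cannot be that far, on average, from their predecessors.
\end{itemize}
In particular, this part of our proof needs no estimate for the number of points of $\pi$ in a square or in a block.

Several ingredients have earlier sources. From \cite{FW} we keep the assignment of each point to a nearest sample point, and the use of the F\"uredi--Hajnal constant on dyadic grids. The sum of distances to nearest predecessors was studied by Steele \cite{St}, and Kulkarni and Posner \cite{KP} bounded such sums by covering numbers. Lemma \ref{cost} is a bound of that kind. Berendsohn, Kozma, and Opler \cite{BKO} proved related logarithmic bounds for tours and nearest-neighbor graphs of pattern-avoiding point sets. Exposing a sample one element at a time while tracking a bounded measure of progress is familiar from graph property testing; see Alon and Krivelevich \cite{AK}. What we add is the direct estimate in Lemma \ref{nearest}, which does not depend on the patterns inside the blocks, and its application to every initial segment of the sample.

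\section{Estimates for metrics on permutations}

For a point $p$ and a finite nonempty set $S$ in the plane, let $d(p,S)=\min_{s\in S}\|p-s\|_\infty$. The following lemma is the only fact about the planar tau distance that the three theorems require.

\begin{lem}\label{nearest}
Let $\pi$ have length $n$ and point set $X$, and let $S$ be a nonempty proper subset of $X$ whose pattern is good. Then some $\tau\in\PP$ of length $n$ satisfies
\[ \ppt(\pi,\tau)\le\frac{16}{|X\setminus S|}\sum_{p\in X\setminus S}d(p,S). \]
\end{lem}

\begin{proof}
Let $\phi(p)$ be a point of $S$ nearest to $p\in X$, so that $\phi(s)=s$ for $s\in S$. By (G2), the pattern of $S$ has a blow-up $\tau\in\PP$ in which the block of each $s$ has size $|\phi^{-1}(s)|$. Label the points of this block by the elements of $\phi^{-1}(s)$, in any order. Now $\pi$ and $\tau$ each give a horizontal order and a vertical order on $X$. Let $H$ be the number of pairs on which the horizontal orders disagree, and define $V$ likewise for the vertical orders. A swap of adjacent columns or rows transposes two consecutive elements of one order and preserves the other order. Hence bubble sort turns $\pi$ into $\tau$ in $H+V$ swaps.

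Write $x(p)$ for the $x$-coordinate of $p\in X$. If $p$ is left of $q$ in $\pi$ but not in $\tau$, then $x(\phi(p))\ge x(\phi(q))$, and so
\[ 0<x(q)-x(p)\le d(p,S)+d(q,S). \]
Charge this pair to whichever of its points is farther from $S$, breaking ties arbitrarily. In each pair charged to $p$, the other point is within horizontal distance $2d(p,S)$ of $p$. The $x$-coordinates are distinct multiples of $1/n$, so $p$ is charged at most $4n\,d(p,S)$ times. Thus $H\le4n\sum_{p\in X}d(p,S)$, and the same bound holds for $V$. Therefore
\[ \ppt(\pi,\tau)\le\frac{H+V}{\binom n2}\le\frac{16}{n-1}\sum_{p\in X}d(p,S). \]
The terms with $p\in S$ vanish, and $|X\setminus S|\le n-1$.
\end{proof}

The rest of this section serves only to transfer the theorems to two other metrics. For this we use the integer points $(i,\pi(i))$. The \emph{earth mover's distance} $\pn(\pi,\tau)$ is the least total $L_1$ length of a perfect matching between the points of $\pi$ and those of $\tau$, divided by $\binom n2$. The \emph{rectangular distance} $\pc(\pi,\tau)$ is the largest absolute difference between the numbers of points of $\pi$ and of $\tau$ in a product of two subintervals of $[n]$, divided by $n$. The next lemma is essentially in \cite{FW}.

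\begin{lem}\label{compare}
For permutations $\pi,\tau$ of length $n$, we have $\pc(\pi,\tau)^2\le4\pn(\pi,\tau)\le8\ppt(\pi,\tau)$.
\end{lem}

\begin{proof}
A swap moves two points by one unit each, which gives the second inequality. For the first, suppose by symmetry that a rectangle $R$ holds $m=n\pc(\pi,\tau)$ more points of $\pi$ than of $\tau$. In any perfect matching, at least $m$ points of $\tau$ outside $R$ have partners inside $R$. At most $4h$ points of $\tau$ lie outside $R$ and within distance $h$ of it, as each lies in one of the $2h$ rows or $2h$ columns flanking $R$. So the $j$-th nearest of these $m$ points is at distance at least $j/4$ from $R$. Summing over $j$ gives $\binom n2\pn(\pi,\tau)\ge m^2/8$.
\end{proof}

Running a tester with $\epsilon/2$ or $\epsilon^2/8$ in place of $\epsilon$ therefore gives a tester in the earth mover's distance or the rectangular distance, respectively. In particular, Theorem \ref{universal} yields the universal bound $O(\epsilon^{-4})$ of Fox and Wei for the rectangular distance.

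\section{Two-sided testing in the planar tau distance}

Fix a hereditary property $\PP$ and an input $\pi$ of length $n\ge M$, with point set $X$.

\medskip
\noindent\textbf{Two-sided tester.} Draw points $p_1,\dots,p_M$ from $X$ uniformly at random without replacement. Accept if their pattern is good, and reject otherwise.
\medskip

We bound the two kinds of error in turn.

\subsection{When $\pi$ has the property}

The following is a variant of \cite[Lemma 3.2]{FW}. Using strips in place of the square grid used there lowers the required length.

\begin{lem}\label{accept}
If $\pi\in\PP$ and $n\ge n_0(M,\epsilon)$, then the tester rejects with probability at most $\epsilon/3$.
\end{lem}

\begin{proof}
Let $k=k^*(M)$ and $t=\lfloor\sqrt{n/k}\rfloor$, so that $t^2k\le n$ and $t\ge6M^2/\epsilon$. Cut $(0,1]^2$ into $t$ half-open vertical strips of equal width. In each strip, collect the points of $X$ from bottom to top into groups of $k$, with fewer than $k$ left over. The \emph{span} of a group is the closed interval from its lowest to its highest $y$-coordinate. Groups in the same strip have disjoint spans. For distinct $i,j\in[M]$, each of the following events has probability at most $1/t$.
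\begin{itemize}
\item The point $p_i$ is left over. Indeed, at most $tk\le n/t$ points are left over.
\item The points $p_i$ and $p_j$ share a strip. Given $p_i$, at most $\lceil n/t\rceil-1\le(n-1)/t$ choices of $p_j$ do this.
\item The points $p_i$ and $p_j$ lie in groups in different strips, and the span of the group of $p_j$ contains the lower end of the span of the group of $p_i$. Given $p_i$, at most one group in each other strip qualifies, which allows at most $(t-1)k\le(n-1)/t$ choices of $p_j$.
\end{itemize}
The probability that any of these events occurs is at most $2M^2/t\le\epsilon/3$. If none occurs, then the groups of $p_1,\dots,p_M$ lie in different strips and have disjoint spans. They therefore form a $k$-blow-up of the pattern of the sample. This blow-up is a subpermutation of $\pi$, so it lies in $\PP$, and the tester accepts by (G3).
\end{proof}

\subsection{When $\pi$ is far from the property}

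Put
\[ S_i=\{p_1,\dots,p_i\}\quad(1\le i\le M),\qquad d_i=d(p_i,S_{i-1})\quad(2\le i\le M). \]

\paragraph{Proof outline.}
We first bound $d_2+\dots+d_M$ from above for every accepted sample. On the other hand, Lemma \ref{nearest} bounds the conditional mean of $d_i$ from below as long as $S_{i-1}$ has a good pattern. An exponential moment combines the two bounds.

\begin{lem}\label{cost}
For every positive integer $L$ and every outcome of the sample,
\[ \sum_{i=2}^M d_i\le2^{-L}(M-1)+2^{L+1}. \]
If the pattern of $S_M$ avoids $\sigma$, then the term $2^{L+1}$ may be replaced by $c(\sigma)L$.
\end{lem}

\begin{proof}
For $0\le j\le L$, tile $(0,1]^2$ by $4^j$ half-open squares of side $2^{-j}$, the squares of \emph{level} $j$. Let $N_j$ be the number of these that meet $S_M$. Given $i\ge2$, let $\ell\le L$ be the largest level at which $p_i$ shares a square with an earlier point. Then
\[ d_i\le2^{-\ell}=2^{-L}+\sum_{j=\ell+1}^L2^{-j}, \]
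and for each $j$ in this sum, $p_i$ is the first sample point in its square of level $j$. A square has at most one first point, so
\[ \sum_{i=2}^M d_i\le2^{-L}(M-1)+\sum_{j=1}^L2^{-j}N_j. \]
The first claim follows from $N_j\le4^j$. If the pattern of $S_M$ avoids $\sigma$, then $N_j\le c(\sigma)2^j$. Otherwise some occupied squares of level $j$, in distinct rows and columns, would form the pattern $\sigma$, and so would one sample point from each. This gives the second claim.
\end{proof}

\begin{lem}\label{reject}
Let $W=192/\epsilon$, or let $W=c(\sigma)\log(96/\epsilon)$ for some $\sigma\notin\PP$. If $\pi$ is $\epsilon$-far from $\PP$, then the tester accepts with probability at most $2^{W-\epsilon(M-1)/48}$.
\end{lem}

\begin{proof}
Let $Z_i=2^{-(d_2+\dots+d_i)}$ if the pattern of $S_i$ is good, and let $Z_i=0$ otherwise. Then $Z_1\le1$, and (G1) gives $Z_i\le2^{-d_i}Z_{i-1}$ for $i\ge2$.

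Condition on $p_1,\dots,p_{i-1}$, and suppose that $Z_{i-1}\ne0$. The point $p_i$ is uniform in $X\setminus S_{i-1}$, so $d_i$ has mean at least $\epsilon/16$ by Lemma \ref{nearest}. Since $2^{-x}\le1-x/2$ on $[0,1]$, the mean of $2^{-d_i}$ is at most $1-\epsilon/32\le e^{-\epsilon/32}\le2^{-\epsilon/24}$. Hence $\E Z_i\le2^{-\epsilon/24}\,\E Z_{i-1}$, and so
\[ \E Z_M\le2^{-\epsilon(M-1)/24}. \]
If the tester accepts, then the pattern of $S_M$ lies in $\PP$ and thus avoids every $\sigma\notin\PP$. Lemma \ref{cost} with $L=\lceil\log(48/\epsilon)\rceil\le\log(96/\epsilon)$ then gives
\[ Z_M\ge2^{-\epsilon(M-1)/48-W}. \]
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{linear} and \ref{universal}]
By Lemmas \ref{accept} and \ref{reject}, both errors have probability at most $\epsilon/3$ provided that
\[ M-1\ge\frac{48}{\epsilon}\bigl(W+\log(3/\epsilon)\bigr). \]
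For Theorem \ref{linear}, take $W=c(\sigma)\log(96/\epsilon)$. Then $W+\log(3/\epsilon)\le c(\sigma)\log(288/\epsilon^2)\le9c(\sigma)\log(2/\epsilon)$, so the right side is at most $432\,c(\sigma)\epsilon^{-1}\log(2/\epsilon)\le M-1$. For Theorem \ref{universal}, take $W=192/\epsilon$. As $\log(3/\epsilon)\le3/\epsilon$, the right side is at most $9360/\epsilon^2\le M-1$.
\end{proof}

\section{One-sided testing in the planar tau distance}

We finish with the subsampling argument from Goldreich and Trevisan \cite[Proposition D.2]{GT}, which Fox and Wei use for the same purpose.

\medskip
\noindent\textbf{One-sided tester.} Let $\pi'$ be the pattern of a uniformly random set of $M'$ points of $\pi$. Accept exactly when $\pi'\in\PP$.

\begin{proof}[Proof of Theorem \ref{onesided}]
Since $\PP$ is hereditary, its members are always accepted. Suppose that $\pi$ is $\epsilon$-far from $\PP$, and let $\alpha$ be the pattern of a uniformly random set of $M$ of the $M'$ sampled points. This set is also a uniformly random $M$-subset of $X$. By the analysis of the two-sided tester with $\epsilon/2$ in place of $\epsilon$, the probability that $\alpha$ is good is at most $\epsilon/6$. Given that $\pi'\in\PP$, however, Lemma \ref{accept} applied to $\pi'$ shows that $\alpha$ is good with probability at least $1-\epsilon/6$. Hence
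\[ \Pr(\pi'\in\PP)\le\frac{\epsilon/6}{1-\epsilon/6}\le\frac{\epsilon}{3}. \qedhere \]
\end{proof}

\end{document}
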